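\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{quest}[theor]{Question}

\newcommand{\card}[1]{\left\lvert #1 \right\rvert}
\newcommand{\SetOf}[2]{\left\{#1 \ \left| \ #2 \right.\right\}}
\newcommand{\Reals}{{\mathbb R}}
\newcommand{\Integers}{{\mathbb Z}}
\newcommand{\Hall}{{\mathbb H}}
\DeclareMathOperator{\Sym}{Sym}

\title[Haar null and Haar meagre decompositions]{Splitting a Polish group
into a Haar null set and a Haar meagre set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{translations, Haar null sets, Haar meagre sets, Polish groups}
\subjclass[2020]{03E15, 28C10, 54H11}

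\begin{document}
\begin{abstract}
Say that a Polish group splits if it is the union of a Haar null set and a
Haar meagre set. Non-discrete locally compact groups and non-zero separable
Banach spaces are known to split. It is shown that every uncountable abelian
Polish group splits, which answers a question of Jab{\l}o\'nska. So do all
uncountable solvable Polish groups and the infinite symmetric group.
However, there is an uncountable Polish group with a two-sided invariant
metric in which every Haar meagre set is Haar null, and this group does not
split.
\end{abstract}
\maketitle

The Haar null sets of Christensen \cite{christensen} and the Haar meagre sets
of Darji \cite{darji} carry the ideals of measure and category from locally
compact groups to arbitrary Polish groups. An account of both is given by
Elekes and Nagy in \cite{survey}. A non-discrete locally compact Polish group
is the union of a null set and a meagre set, and this fact underlies the
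classical duality between the two ideals. Jab{\l}o\'nska asked, in Question~4
of \cite{jablonska}, whether every uncountable abelian Polish group is the
union of a Haar null set and a Haar meagre set. The question is recorded as
open in \S5.4 of \cite{survey}. The closest earlier results are the
decomposition theorems of Dole\v{z}al, Rmoutil, Vejnar and Vlas\'ak
\cite{revisited}, which apply to certain classes of groups that include
$\Integers^\omega$, $\Reals^\omega$ and the separable Banach spaces. If ``Haar
meagre'' is weakened to ``meagre'' then a decomposition is known for all
uncountable Polish groups with a two-sided invariant metric; see
\cite{survey} again. In what follows Jab{\l}o\'nska's question is given a
positive answer (Corollary~\ref{c:abelian}). It is also shown that
commutativity can be relaxed to solvability (Corollary~\ref{c:solvable}) but
not to the existence of a two-sided invariant metric (Theorem~\ref{t:hall}).

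The method resembles that of Miller and Stepr\={a}ns \cite{ms}. In order to
cover a group by few translates of a nowhere dense set they use a tree whose
branches are realized by elements of the group. To each level $n$ they attach
a set $B_n$ which the successors of a node at that level move to pairwise
disjoint positions. A given point is then caught by at most one successor, and
so the group inherits the combinatorics of eventually different functions.
Their trees are infinitely branching and the union of their sets $B_n$ is
dense open. The trees used here are finitely branching, so that the branches
form a compact space with a measure on it, and in the abelian case the $B_n$
are Borel sets that are maximal subject to having disjoint translates.
Disjointness will ensure that almost every branch is caught only finitely
often, while maximality will ensure that the generic branch is caught
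infinitely often.

Groups are written multiplicatively, with identity $1$, except in a few
abelian examples. A translate of a subset $A$ of a group $G$ is any set $gAh$
with $g$ and $h$ in $G$, and $A^m$ is the set of products of $m$ elements of
$A$. A product of non-empty finite sets always carries the product topology
and the product $\lambda$ of the uniform probability measures. Recall that a
Polish group is uncountable exactly when it is not discrete.

\begin{defin}
Let $G$ be a Polish group and let $A\subseteq G$ be Borel. Call $A$ \emph{Haar
null} if there is a Borel probability measure $\mu$ on $G$ such that
$\mu(gAh)=0$ for all $g$ and $h$ in $G$. Call $A$ \emph{Haar meagre} if there
are a non-empty compact metric space $K$ and a continuous $\varphi:K\to G$
such that $\varphi^{-1}(gAh)$ is meagre in $K$ for all $g$ and $h$ in $G$. The
measure $\mu$ or the map $\varphi$ is called a \emph{witness} for $A$. An
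arbitrary set is Haar null, or Haar meagre, if it is contained in a Borel set
of the same kind. The group $G$ \emph{splits} if it is the union of a Haar
null set and a Haar meagre set.
\end{defin}

Each of the two families is a $\sigma$-ideal, and every Haar meagre set is
meagre; proofs are in \S3 of \cite{survey}. It is immediate from the
definition that neither family contains $G$ and that both are preserved by
translations and by topological automorphisms.

One reduction is available in any Polish group.

\begin{propo}\label{p:open}
If an open normal subgroup $L$ of a Polish group $G$ splits then so does $G$.
\end{propo}
\begin{proof}
Let $T$ be a set of representatives for the cosets of $L$. Since $T$ is
countable and $G=TL$, all that needs to be checked is that a Borel set
$A\subseteq L$ which is Haar null, or Haar meagre, in $L$ has the same
property in $G$. Conjugation by an element of $T$ is a topological
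automorphism of $L$, so
$$A^*=\bigcup_{t\in T}t^{-1}At$$
is Haar null, or Haar meagre, in $L$. Fix a witness for this. Let $g$ and $h$
be in $G$. If $gh\notin L$ then $gAh\subseteq ghL$ is disjoint from $L$. If
$gh\in L$ then write $h=tl$ with $t\in T$ and $l\in L$ and observe that
$$gAh=(ghl^{-1})(t^{-1}At)\,l\subseteq (ghl^{-1})A^*l .$$
The set on the right is a translate of $A^*$ by elements of $L$. Hence the
witness for $A^*$ in $L$ is also a witness for $A$ in $G$.
\end{proof}

All of the decompositions below are obtained from the next lemma.

\begin{lemma}\label{l:limsup}
Let $G$ be a Polish group, $K$ a countable product of non-empty finite sets,
$\varphi:K\to G$ a continuous map and $\{B_n\}_{n\in\omega}$ a sequence of
Borel subsets of $G$. Suppose that for all $g$ and $h$ in $G$ the sets
$E_n=\varphi^{-1}(gB_nh)$ satisfy:
\begin{itemize}
\item $\sum_n\lambda(E_n)<\infty$
\item if $W\subseteq K$ is non-empty and open then $E_n\cap W$ is non-meagre
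for infinitely many $n$.
\end{itemize}
Then $B=\bigcap_m\bigcup_{n\geq m}B_n$ is Haar null and $G\setminus B$ is Haar
meagre.
\end{lemma}
\begin{proof}
Fix $g$ and $h$, so that $\varphi^{-1}(gBh)=\bigcap_m\bigcup_{n\geq m}E_n$.
This set is $\lambda$-null by the Borel--Cantelli Lemma. Hence the image of
$\lambda$ under $\varphi$ witnesses that $B$ is Haar null. For each $m$ the
set $\bigcup_{n\geq m}E_n$ has the property of Baire and is non-meagre in
every non-empty open set, so it is comeagre. Therefore $\varphi^{-1}(gBh)$ is
comeagre, and $\varphi$ witnesses that $G\setminus B$ is Haar meagre.
\end{proof}

The known case of $\Integers^\omega$ is recovered by letting $\varphi$ be the
inclusion of $\prod_n\{0,1,\ldots,2^n-1\}$ and letting $B_n$ be the set of all
$x$ such that $2^n$ divides $x(n)$. The next theorem does without
coordinates. Its proof uses infinite products in the same way as the usual
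proof that the Haar null sets form a $\sigma$-ideal. Upper bounds like the one
in Hypothesis~(3) were used by Solecki \cite{solecki} to study Haar null sets
in products of countable groups.

\begin{theor}\label{t:main}
Let $G$ be a Polish group. Suppose that for every neighbourhood $U$ of $1$ and
every $\epsilon>0$ there are $F$ and $B$ such that:
\begin{enumerate}
\item $F$ is a finite subset of $U$ and $B$ is a Borel subset of $G$
\item $F\cap gBh\neq\emptyset$ for all $g$ and $h$ in $G$
\item $\card{F\cap gBh}\leq\epsilon\card{F}$ for all $g$ and $h$ in $G$.
\end{enumerate}
Then $G$ splits.
\end{theor}
\begin{proof}
Let $d$ be a complete metric compatible with the topology of $G$. Define $F_n$
and $B_n$ by induction. The set $F_0F_1\cdots F_{n-1}$, which is taken to be
$\{1\}$ when $n=0$, is finite. So there is a neighbourhood $U_n$ of $1$ such
that $d(xu,x)<2^{-n}$ for all $x$ in this set and all $u\in U_n$. Let $F_n$
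and $B_n$ satisfy the hypotheses for $U_n$ and $\epsilon=2^{-n}$. On
$K=\prod_nF_n$ the continuous maps $f\mapsto f(0)f(1)\cdots f(n)$ converge
uniformly. Their limit $\varphi:K\to G$ is therefore continuous.

Fix $g$ and $h$ in $G$ and let $E_n=\varphi^{-1}(gB_nh)$. For $f\in K$ and
$n\in\omega$ write $\varphi(f)=af(n)b$ where
$$a=f(0)\cdots f(n-1)\quad\text{and}\quad
b=\lim_{m\to\infty}f(n+1)\cdots f(m).$$
The limit exists because the products $f(0)\cdots f(m)$ converge. Neither $a$
nor $b$ depends on $f(n)$, and $f\in E_n$ if and only if
$f(n)\in a^{-1}gB_nhb^{-1}$. Hence, whenever all coordinates other than the
$n^{\text{th}}$ are fixed, the number of values of $f(n)$ for which $f\in E_n$
is at least $1$ and at most $2^{-n}\card{F_n}$.

The upper bound and Fubini's Theorem give $\lambda(E_n)\leq 2^{-n}$. Now let
$W$ be a basic open set obtained by fixing the coordinates below $m$, and let
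$n\geq m$. Each permutation of $F_n$ induces a homeomorphism of $W$. By the
lower bound, the images of $E_n\cap W$ under these finitely many
homeomorphisms cover $W$. So $E_n\cap W$ is not meagre, and
Lemma~\ref{l:limsup} applies.
\end{proof}

Two familiar devices are combined in order to verify the hypotheses. One is
the construction of a maximal independent Borel set in a graph of finite
degree, as in Kechris, Solecki and Todorcevic \cite{kst}. The other is the
packing argument behind Ruzsa's covering lemma.

\begin{lemma}\label{l:centre}
If the centre of a Polish group $G$ is not discrete then $G$ satisfies the
hypotheses of Theorem~\ref{t:main}.
\end{lemma}
\begin{proof}
Given $U$ and $\epsilon$, choose positive integers $k$ and $M$ such that
$2/k\leq\epsilon$ and $(M+2)^{k^2}\leq 2^M$. Let $V$ be a symmetric
neighbourhood of $1$ with $V^{2M}\subseteq U$. Since the centre is not
discrete, there is a set $E\subseteq V$ of exactly $k$ central elements with
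$1\in E$. Put $D=EE^{-1}$. Then $E\subseteq D=D^{-1}$ and $\card{D}\leq k^2$.

The elements of $D$ commute, so a product of $M+1$ of them is determined by
the number of times each one occurs. This gives
$\card{D^{M+1}}\leq (M+2)^{k^2}\leq 2^M$. Consequently there is some $m$ with
$1\leq m\leq M$ such that
$$\card{D^{m+1}}\leq 2\card{D^m}.$$
Let $F=D^m$, so that $D\subseteq F\subseteq U$.

Since $D$ is finite, $G$ can be covered by non-empty open sets
$\{O_i\}_{i\in\omega}$ such that $O_iO_i^{-1}\cap D=\{1\}$. Define Borel sets
$$C_i=O_i\setminus\bigcup_{j<i}DC_j\quad\text{and}\quad
B=\bigcup_{i\in\omega}C_i .$$
A point of $O_i$ lies either in $C_i$ or in some $DC_j$, and so $DB=G$.
Moreover, if $x$ and $y$ are distinct points of $B$ then $xy^{-1}\notin D$.
This follows from the choice of $O_i$ if both points lie in the same $C_i$,
and otherwise from the definition of the $C_i$ and the symmetry of $D$. In
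other words, the sets $\{eB\}_{e\in E}$ are pairwise disjoint and $B$ is
maximal with this property.

Now fix $g$ and $h$ and let $z=g^{-1}h^{-1}$. Because $F$ is central,
$$F\cap gBh=\SetOf{f\in F}{fz\in B}.$$
Since $z\in DB$ and $D=D^{-1}\subseteq F$, this set is non-empty. If $f$ and
$f'$ are distinct elements of it then
$f(f')^{-1}=(fz)(f'z)^{-1}\notin D$, and so $Ef$ and $Ef'$ are disjoint. All
of the sets $Ef$ have $k$ elements and are contained in $D^{m+1}$. Therefore
$k\card{F\cap gBh}\leq 2\card{F}$, as required.
\end{proof}

\begin{corol}\label{c:abelian}
Every uncountable abelian Polish group splits. More generally, so does every
Polish group whose centre is uncountable.
\end{corol}
\begin{proof}
The centre is a closed subgroup, so if it is uncountable then it is not
discrete. Apply Lemma~\ref{l:centre} and Theorem~\ref{t:main}.
\end{proof}

An example which cannot be reduced to the locally compact case is the additive
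group of measurable functions from $[0,1]$ to $\Integers$, with convergence in
measure. It has no non-trivial compact or divisible subgroups, and hence no
non-discrete locally compact subgroups. It is generated by the subgroups lying
in any given neighbourhood of $0$, so it has no proper open subgroups, no
non-trivial continuous characters and no non-trivial locally compact
quotients.

\begin{corol}\label{c:solvable}
Every uncountable solvable Polish group splits.
\end{corol}
\begin{proof}
Let $G_i$ be the closure of the $i^{\text{th}}$ term of the derived series of
$G$. Each $G_i$ is normal in $G$, and $G_i/G_{i+1}$ is abelian by the
continuity of commutators. The group $G_0=G$ is open while $G_i=\{1\}$ is not
open for large $i$. So there is some $i$ such that $G_i$ is open and $G_{i+1}$
is not. Then $A=G_i/G_{i+1}$ is a non-discrete abelian Polish group. Let
$\pi:G_i\to A$ be the quotient map.

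Let $U$ be a neighbourhood of $1$ in $G_i$ and let $\epsilon>0$. Since $\pi$
is open, Lemma~\ref{l:centre} yields $F'$ and $B'$ satisfying the hypotheses
of Theorem~\ref{t:main} in $A$ for $\pi(U)$ and $\epsilon$. Choose
$F\subseteq U$ which $\pi$ maps bijectively onto $F'$, and let
$B=\pi^{-1}(B')$. For $g$ and $h$ in $G_i$,
$$\card{F\cap gBh}=\card{F'\cap\pi(g)B'\pi(h)}.$$
Hence $G_i$ splits by Theorem~\ref{t:main}, and $G$ splits by
Proposition~\ref{p:open}.
\end{proof}

Once a decomposition is available, the Erd\H{o}s--Sierpi\'nski duality extends
to all uncountable abelian Polish groups.

\begin{corol}\label{c:duality}
Assume the Continuum Hypothesis. If $G$ is an uncountable abelian Polish group
then there is a bijection $\theta:G\to G$ with $\theta=\theta^{-1}$ such that
$A\subseteq G$ is Haar null if and only if $\theta(A)$ is Haar meagre.
\end{corol}
\begin{proof}
By Theorem~19.6 of \cite{oxtoby}, two $\sigma$-ideals on a set $X$ of size
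$\aleph_1$ are interchanged by an involution provided that:
\begin{itemize}
\item each contains all singletons and has a base of size at most $\aleph_1$
\item in each, the complement of any member contains an uncountable member
\item $X$ is the union of a member of one and a member of the other.
\end{itemize}
The first condition holds because $G$ contains a Cantor set and both ideals
are generated by Borel sets. The third is Corollary~\ref{c:abelian}.

For the second, note that the complement of a Borel member of either ideal is
an uncountable Borel set, so it contains a Cantor set $Z$. The set of all
$(a,b,c,d)\in Z^4$ with $ab^{-1}=cd^{-1}$ is closed, and it is nowhere dense
because $a$, $b$ and $c$ determine $d$. By Mycielski's Theorem (Theorem~19.1
of \cite{kechris}) there is a Cantor set in $Z$ no four distinct points of
which satisfy this equation. Partition it into two Cantor sets $P$ and $C$.
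Every translate of $P$ meets $C$ in at most one point. Hence $P$ is Haar null,
as witnessed by any atomless probability measure on $C$, and Haar meagre, as
witnessed by the inclusion of $C$.
\end{proof}

In the classical decomposition the null set is a $G_\delta$. The sets produced
by Lemma~\ref{l:centre} need not be open, which leaves the following.

\begin{quest}
Is every uncountable abelian Polish group the union of a Haar null $G_\delta$
and a Haar meagre $F_\sigma$?
\end{quest}

The group $S_\infty$ of permutations of $\omega$ has trivial centre, and a
translate of a finite set can move its support arbitrarily far.
Lemma~\ref{l:limsup} can still be applied if each permutation is allowed to
determine how much of it is examined.

\begin{propo}\label{p:sym}
The group $S_\infty$ is the union of a Haar null $G_\delta$ and a Haar meagre
$F_\sigma$.
\end{propo}
\begin{proof}
Partition $\omega$ into sets $\{I_j\}_{j\in\omega}$ with $\card{I_j}=j+1$. Let
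$K=\prod_j\Sym(I_j)$, regarded as a compact subgroup of $S_\infty$, and let
$\varphi$ be the inclusion. For $n\geq 1$ choose a positive integer $t_n$ such
that $\cos(\pi/2^n)^{t_n}<2^{-n}$ and put
$$l_n=2^{n+1}t_n\quad\text{and}\quad m_n=1+\sum_{j<l_n}\card{I_j}.$$
For $p\in S_\infty$ let $w_n(p)=\max\SetOf{p(a)}{a<m_n}$ and let $s_n(p)$ be
the number of inversions in the sequence $(p^{-1}(r))_{r<w_n(p)}$; that is,
$$s_n(p)=\card{\SetOf{(r,r')}{r<r'<w_n(p)\text{ and }
p^{-1}(r)>p^{-1}(r')}}.$$
The function $s_n$ is locally constant, so
$B_n=\SetOf{p\in S_\infty}{2^n\text{ divides }s_n(p)}$ is clopen. It remains
to verify the hypotheses of Lemma~\ref{l:limsup} for the clopen sets
$E_n=\SetOf{k\in K}{gkh\in B_n}$, where $g$ and $h$ are arbitrary.

Fix $g$, $h$ and $n$ and write $t=t_n$. By the choice of $m_n$ there are
$a<m_n$ and $j\geq l_n$ such that $h(a)\in I_j$. Let
$r_1<r_2<\cdots<r_{2t}$ be the first $2t$ elements of $g(I_j)$ and let
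$$X=\SetOf{k\in K}{gkh(a)>r_{2t}}.$$
The value $gkh(a)$ depends only on the $j^{\text{th}}$ coordinate of $k$ and
is uniformly distributed on $g(I_j)$. Hence
$\lambda(K\setminus X)=2t/(j+1)<2^{-n}$. Let $\tau_i$ be the transposition of
$r_{2i-1}$ and $r_{2i}$, and let $\Sigma$ be the group of order $2^t$
generated by $\tau_1,\ldots,\tau_t$. If $\sigma\in\Sigma$ then
$g^{-1}\sigma g\in\Sym(I_j)$, so $\Sigma$ acts on $K$ by
$k\mapsto g^{-1}\sigma gk$. This action preserves $\lambda$ and $X$, changes
only the $j^{\text{th}}$ coordinate, and replaces $gkh$ by $\sigma gkh$.

Let $k\in X$ and $p=gkh$. Then $w_n(p)>r_{2t}$ and the elements of $\Sigma$
fix all integers above $r_{2t}$, so $w_n(\sigma p)=w_n(p)$ for all
$\sigma\in\Sigma$. Multiplying $p$ on the left by $\tau_i$ exchanges the terms
in positions $r_{2i-1}$ and $r_{2i}$ of the sequence
$(p^{-1}(r))_{r<w_n(p)}$. Such an exchange alters the number of inversions by
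an odd integer $d_i$ which depends only on the terms whose positions lie in
$[r_{2i-1},r_{2i}]$. These intervals are pairwise disjoint, and so
$$s_n\left(\tau_1^{e_1}\cdots\tau_t^{e_t}p\right)=s_n(p)+\sum_{i=1}^te_id_i$$
for all $(e_1,\ldots,e_t)\in\{0,1\}^t$. If $\zeta$ is a primitive
$2^n$-th root of unity, it follows that the proportion of $\sigma\in\Sigma$
with $\sigma p\in B_n$ is
$$2^{-n}\sum_{u<2^n}\zeta^{us_n(p)}\prod_{i=1}^t\frac{1+\zeta^{ud_i}}{2}.$$
The term with $u=0$ contributes $2^{-n}$. If $0<u<2^n$ then
$\zeta^{ud_i}\neq 1$ because $d_i$ is odd, and so each factor in the product
has modulus at most $\cos(\pi/2^n)$. By the choice of $t$, the proportion lies
strictly between $0$ and $2^{1-n}$.

Averaging over $\Sigma$ gives $\lambda(E_n\cap X)\leq 2^{1-n}$, and therefore
$\lambda(E_n)\leq 3\cdot 2^{-n}$. Finally, let $W$ be a basic open subset of
$K$ obtained by fixing the coordinates below $j_0$. If $n$ is so large that
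$l_n\geq j_0$ then $W$ meets $X$ and is invariant under $\Sigma$. Since the
proportion above is positive, $E_n\cap W$ is a non-empty open set.
\end{proof}

\begin{quest}
Does the group of homeomorphisms of $[0,1]$ split?
\end{quest}

It will now be shown that a two-sided invariant metric is not enough. Two
results are needed. The first is due to Hall \cite{hall}.

\begin{theor}\label{t:universal}
There is a countable locally finite group $\Hall$ such that every finite group
embeds in $\Hall$ and any two isomorphic finite subgroups of $\Hall$ are
conjugate in $\Hall$.
\end{theor}

Let $L$ be a finite set and $N$ a positive integer. A \emph{line} in the
Cartesian power $L^N$ is determined by a non-empty set $J$ of coordinates and
a choice of values at the remaining coordinates. It consists of the points
which take those values and are constant on $J$. There are at most
$(\card{L}+1)^N$ lines. If $L$ is a group then each line is a left coset of a
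subgroup isomorphic to $L$, namely the subgroup of points which are constant
on $J$ and equal to $1$ elsewhere. The second result is the density
Hales--Jewett Theorem of Furstenberg and Katznelson \cite{fk}.

\begin{theor}\label{t:dhj}
For every finite set $L$ with at least two elements and every $\delta>0$ there
is $N$ such that each subset of $L^N$ of size at least $\delta\card{L}^N$
contains a line.
\end{theor}

Give $\Hall$ the discrete topology. Then $\Hall^\omega$ is an uncountable
Polish group, and the distance $2^{-n}$ between points which first differ at
$n$ is a compatible two-sided invariant metric. Sets satisfying condition (b)
below are called compact biters in \cite{dekkv}. The iteration in the proof
follows the usual derivation of the multidimensional form of
Theorem~\ref{t:dhj}.

\begin{theor}\label{t:hall}
For a Borel set $A\subseteq\Hall^\omega$ the following are equivalent:
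\begin{itemize}
\item[(a)] $A$ is not Haar null
\item[(b)] every non-empty compact $C\subseteq\Hall^\omega$ has a non-empty
relatively open subset some translate of which is contained in $A$.
\end{itemize}
Consequently every Haar meagre subset of $\Hall^\omega$ is Haar null, and
$\Hall^\omega$ does not split.
\end{theor}
\begin{proof}
Any Borel probability measure gives positive measure to some compact set, and
so there is a non-empty compact $C$ all of whose non-empty relatively open
subsets have positive measure. Hence (b) implies (a).

Assume (a) and let $C$ be compact and non-empty. Each projection of $C$ is
finite and $\Hall$ is locally finite, so there are non-trivial finite
subgroups $L_n$ of $\Hall$ such that $C\subseteq\prod_nL_n$. Let
$\delta_0=1/2$. Given $\delta_n$, let $N_n$ satisfy Theorem~\ref{t:dhj} for
$L_n$ and $\delta_n/2$, and put
$$\delta_{n+1}=\frac{\delta_n}{2(\card{L_n}+1)^{N_n}}.$$
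Let $M_n$ be a subgroup of $\Hall$ isomorphic to the Cartesian power
$L_n^{N_n}$ and identify the two by a fixed isomorphism.

The measure $\lambda$ on $\prod_nM_n$ is not a witness for $A$. Since (b) is
unaffected by translating $A$, it may be assumed that $\lambda(A)>0$. Choose a
compact $P\subseteq A\cap\prod_nM_n$ of positive measure. By the Lebesgue
Density Theorem there are $m$ and $s\in\prod_{n<m}M_n$ such that the compact
set
$$P_m=\SetOf{y\in\textstyle\prod_{n\geq m}M_n}{s^\frown y\in P}$$
has measure at least $1/2$, and hence at least $\delta_m$.

Suppose that $n\geq m$ and that $P_n\subseteq\prod_{i\geq n}M_i$ is compact
and has measure at least $\delta_n$. By Fubini's Theorem, the set of
$y\in\prod_{i>n}M_i$ for which
$$\card{\SetOf{x\in M_n}{(x)^\frown y\in P_n}}\geq
\frac{\delta_n}{2}\card{M_n}$$
has measure at least $\delta_n/2$. For each such $y$ the set on the left
contains a line. In view of the bound on the number of lines, there is a
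single line $\ell_n\subseteq M_n$ such that the compact set
$$P_{n+1}=\SetOf{y\in\textstyle\prod_{i>n}M_i}
{(x)^\frown y\in P_n\text{ for all }x\in\ell_n}$$
has measure at least $\delta_{n+1}$. This defines $\ell_n$ and $P_n$ for all
$n\geq m$. No $P_n$ is empty, so every finite initial segment of a point of
$\prod_{n\geq m}\ell_n$ extends to a point of $P_m$. Because $P_m$ is closed,
$\prod_{n\geq m}\ell_n\subseteq P_m$.

Each $\ell_n$ is a left coset of a subgroup of $\Hall$ isomorphic to $L_n$. By
Theorem~\ref{t:universal} there are $c_n$ and $u_n$ in $\Hall$ such that
$\ell_n=c_nu_nL_nu_n^{-1}$. Choose any $z\in C$ and let $C'$ be the set of
points of $C$ which agree with $z$ below $m$. Define $g$ and $h$ in
$\Hall^\omega$ by
$$(g(n),h(n))=
\begin{cases}
(s(n)z(n)^{-1},\,1) & \text{if $n<m$}\\
(c_nu_n,\,u_n^{-1}) & \text{if $n\geq m$.}
\end{cases}$$
Then $gC'h\subseteq\{s\}\times\prod_{n\geq m}\ell_n\subseteq P\subseteq A$,
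and this proves (b).

For the last assertion let $A$ be a Borel set which is Haar meagre, with
witness $\varphi:K\to\Hall^\omega$. If $A$ were not Haar null then (b),
applied to $C=\varphi(K)$, would yield $g$ and $h$ such that
$\varphi^{-1}(g^{-1}Ah^{-1})$ contains a non-empty open subset of $K$. This is
impossible, since that set is meagre in the compact space $K$. So every Haar
meagre set is Haar null. If $\Hall^\omega$ split it would therefore be Haar
null in itself.
\end{proof}

The inclusion between the two ideals is strict. The set of all
$x\in\Hall^\omega$ such that $x(n)=1$ for infinitely many $n$ is comeagre, and
so it is not Haar meagre. It is Haar null, by the Borel--Cantelli Lemma
applied to a product of finite sets of sizes $2^n$. It follows that no
involution of $\Hall^\omega$ interchanges the two ideals, and thus
Corollary~\ref{c:duality} also fails for this group. Note that the points
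which differ from $1$ at only finitely many coordinates form a dense locally
finite subgroup of $\Hall^\omega$. Hence amenability, even together with a
two-sided invariant metric, does not imply splitting.

\begin{quest}
For which countable groups $H$ does $H^\omega$ split?
\end{quest}

\begin{quest}
Suppose that a Polish group has a two-sided invariant metric and does not
split. Must all of its Haar meagre subsets be Haar null?
\end{quest}

\end{document}
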